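\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{\mathord{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

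\begin{document}

\title{A model in which the dimension of the reals is smaller than the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model of $\ZF+\DC$ in which $\RR$ has a basis over $\QQ$, but every such basis has cardinality strictly less than the continuum. We also answer questions of Forster on the amount of choice needed to classify rational vector spaces by their cardinality.
\end{abstract}

\maketitle

\section{Introduction}

In 1905, G. Hamel used a well-ordering of $\RR$ to obtain a basis of $\RR$ as a vector space over $\QQ$, and with it a discontinuous additive function (cf.\ \cite{hamel}). Under the Axiom of Choice ($\AC$), every Hamel basis has the cardinality $\cc$ of the continuum. One inequality is trivial, and the other is strongly suggested by a theorem of J. von Neumann, who in 1928 wrote down an explicit family of $\cc$ algebraically independent reals (cf.\ \cite{vn}). The same count of dimensions shows that the groups $\RR$ and $\RR^2$ are isomorphic and, more generally, that an uncountable rational vector space is determined by its cardinality. In 1975, C. J. Ash showed that the isomorphism of $\RR$ and $\RR^2$ cannot be obtained in $\ZF$ (cf.\ \cite{ash}).

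In 2012, T. Forster asked how much choice is needed for this isomorphism, and whether the general classification can be proved from anything weaker than $\AC$ (see \cite{forster}). In the ensuing discussion, C. Esp\'{\i}ndola pointed out that the usual argument needs more than the existence of bases: one has to know that a basis is as large as the space (see \cite{espindola}). Dimension may behave badly without choice. H. L\"auchli \cite{lauchli} produced a vector space with two bases of different cardinalities, and P. Howard and E. Tachtsis \cite{ht} showed that $\ZF$ does not exclude an infinite-dimensional Banach space with an algebraic basis of size less than $\cc$. These results concern other spaces than $\RR$ over $\QQ$.

For the real line, the question of the size of a basis has content because a Hamel basis does not yield a well-ordering of $\RR$. Beriashvili, Schindler, Wu and Yu \cite{bswy} found a Hamel basis in the Cohen--Halpern--L\'evy model. Models which also satisfy the principle of dependent choice ($\DC$) are given in \cite{gst} from an inaccessible cardinal, and in \cite{bcswy} and \cite{schilhan} without large cardinals. Recently, P. Larson and S. Shelah \cite{ls} showed that over $\ZF+\DC$ a discontinuous additive function does not yield a Hamel basis, and Z. Guo \cite{guo} showed that the existence of bases for \emph{all} rational vector spaces implies $\AC$. To our knowledge, it has remained open whether a Hamel basis must have size $\cc$.

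We show that it need not. Our main result, Theorem \ref{main}, gives a model of $\ZF+\DC$ in which Hamel bases exist and all of them have size less than $\cc$. In this model $\RR$ and the free rational vector space on $\cc$ generators have the same cardinality, both have bases, and each embeds into the other, yet they are not isomorphic. The main new ingredient is a decomposition of the reals of a Cohen extension into a direct sum of the reals of smaller Cohen extensions (Proposition \ref{decomp}).

We then answer Forster's questions. Consider the following statements.
\begin{enumerate}[label={\upshape(\Roman*)}]
\item There is a discontinuous additive function from $\RR$ to $\RR$.
\item The groups $\RR$ and $\RR^2$ are isomorphic.
\item There is a Hamel basis.
\item There is a Hamel basis of cardinality $\cc$.
\item Any two uncountable rational vector spaces of the same cardinality are isomorphic.
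\end{enumerate}
We prove in $\ZF$ that each of them implies the preceding ones and that (V) is equivalent to $\AC$. We also prove that over $\ZF+\DC$ no two of (I)--(IV) are equivalent. In particular, a Hamel basis does give an isomorphism of $\RR$ and $\RR^2$, although the usual argument for this breaks down. No large cardinals are used.

\section{Basic definitions and results}

\subsection{The dimension of the reals within $\ZF$}

Vector spaces and linear maps are over $\QQ$ unless another field is named. A \emph{Hamel basis} is a basis of $\RR$. We write $\QQ^{(X)}$ for the free vector space on $X$. As usual, $|X|\leq|Y|$ means that $X$ injects into $Y$. If $B$ is a Hamel basis and $b\in B$, then $b^*$ is the corresponding coordinate functional, and
\[\supp_B(x)=\{b\in B: b^*(x)\neq0\}.\]
This is a finite set of reals, so its elements may be named by their positions in increasing order.

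Let us first see that the dimension of $\RR$ makes sense without choice. The proof of the next lemma combines the marker argument of \cite{ss} with a coding of tails in the style of \cite{djk}.

\begin{lemma}[$\ZF$]\label{compress}
Suppose that there is a linear map $\lambda:\RR\to\QQ$ with $\lambda(1)=1$. Let $E$ be an equivalence relation on a set $X\subseteq\RR$ all of whose classes are infinite, and let $\langle f_n:n<\w\rangle$ be functions on $X$ with $[x]_E=\{f_n(x):n<\w\}$ for all $x\in X$. Then $|X\times\w|=|X|$.
\end{lemma}

\begin{proof}
For $x\in X$, let $z_x$ be the least accumulation point of the bounded infinite set $\{\arctan y:y\mathrel{E}x\}$. Put $\ell(x)=\lfloor 1/|\arctan x-z_x|\rfloor$, or $\ell(x)=0$ if the denominator vanishes. The function $\ell$ is unbounded on every class. Let $Tx=f_n(x)$ for the least $n$ with $\ell(f_n(x))>\ell(x)$, and let $j(x)$ be least with $f_{j(x)}(Tx)=x$. Write $x\sim y$ if $T^mx=T^ny$ for some $m,n<\w$. All $\sim$-classes are infinite.

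Fix a bijection $\langle\cdot,\cdot\rangle:\w^2\to\w$ and set
\[A_x=\{\langle\ell(T^kx),j(T^kx)\rangle:k<\w\},\qquad \rho(x)=\sum_{n\in A_x}3^{-n}.\]
Suppose that $T^mx=T^ny$. Then $A_x$ and $A_y$ differ by a finite set, so $\rho(x)-\rho(y)\in\QQ$. If $\rho(x)=\rho(y)$, then $A_x=A_y$. Since $\ell$ strictly increases along $T$, this gives $\ell(T^kx)=\ell(T^ky)$ and $j(T^kx)=j(T^ky)$ for all $k$. Hence $m=n$. Applying $f_{j(T^kx)}$ successively for $k=m-1,\dots,0$, we get $x=y$.

It follows that $\lambda\circ\rho$ maps each $\sim$-class injectively into $\QQ$. A fixed enumeration of $\QQ$ now orders all the classes in type $\w$. So $|X|=|(X/{\sim})\times\w|$, and the lemma follows.
\end{proof}

\begin{theorem}[$\ZF$]\label{dimension}
Let $B$ be a Hamel basis. Then:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $|B\times\w|=|B|$, and hence $\RR\cong\RR^2$;
\item every Hamel basis has cardinality $|B|$;
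\item $|B|=\cc$ if and only if $|B\times B|=|B|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $F$ be the field of real algebraic numbers. It is countable and infinite-dimensional. Call $b,b'\in B$ \emph{linked} if there is a nonzero $s\in F$ with $b'\in\supp_B(sb)$ and $b\in\supp_B(s^{-1}b')$. This relation is symmetric.

Every $b\in B$ is linked to infinitely many elements. Indeed, given a finite $D\subseteq B$, pick $s\neq0$ in the common kernel of the functionals $s\mapsto d^*(sb)$ on $F$, for $d\in D$. Then
\[1=b^*(s^{-1}sb)=\sum_{b'\in\supp_B(sb)}(b')^*(sb)\cdot b^*(s^{-1}b'),\]
so $b$ is linked to some $b'\in\supp_B(sb)$, and $b'\notin D$.

Let $E$ be the equivalence relation generated by linking. An element linked to $b$ is specified by some $s\in F$ and a position in $\supp_B(sb)$. So the finite paths starting at $b$ are coded by natural numbers, uniformly in $b$. Let $f_n(b)$ be the endpoint of the path coded by $n$, or $b$ if there is no such path. A suitable multiple of a coordinate functional takes the value $1$ at $1$, so Lemma \ref{compress} gives $|B\times\w|=|B|$. In particular $\RR\cong\QQ^{(B)}\cong\QQ^{(B\times2)}\cong\RR^2$.

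(2) Let $H$ be a Hamel basis. For $b\in B$ we have $1=\sum_{h\in\supp_H(b)}h^*(b)\,b^*(h)$. So there is a least $h\in\supp_H(b)$ with $b\in\supp_B(h)$. Sending $b$ to $h$ together with the position of $b$ in $\supp_B(h)$ injects $B$ into $H\times\w$. By (1), $|B|\leq|H|$, and symmetrically $|H|\leq|B|$.

(3) We have $\cc\cdot\cc=\cc$. Conversely, if $|B\times B|=|B|$, then (1) gives $|(B\times\QQ)^{<\w}|=|B|$, and $\RR$ injects into $(B\times\QQ)^{<\w}$.
\end{proof}

Thus, if there is a Hamel basis, we may write $\dim\RR$ for the common cardinality of all Hamel bases.

\subsection{Products of Cohen forcing}

Let $\CC_X$ be the forcing of finite partial functions from $X$ to nonempty bounded open intervals with rational endpoints, ordered in the natural way. We identify a generic filter with the function from $X$ to $\RR$ which it adds. We write $\RR^M$ for $\RR\cap M$. The following facts about a model $M$ of $\ZFC$ are standard (see \cite[Chapters 14, 15 and 26]{jech}).
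\begin{enumerate}[label={\upshape(C\arabic*)}]
\item $\CC_X$ is c.c.c., and each real it adds is added by countably many coordinates.
\item $\CC_X$ is weakly homogeneous. Hence a subset of $M$ which is definable in the extension from parameters in $M$ belongs to $M$.
\item If $k_0$ and $k_1$ are mutually generic over $M$, then $\RR^{M[k_0]}\cap\RR^{M[k_1]}=\RR^M$.
\item If $z$ is Cohen over $M$, then every real of $M[z]$ is $f(z)$ for some Borel function $f:\RR\to\RR$ coded in $M$.
\item An invertible affine map of $\RR^n$ with coefficients in $M$ takes $\CC_n$-generic points over $M$ to $\CC_n$-generic points over $M$. The coordinates of such a point are algebraically independent over $\RR^M$.
\end{enumerate}

From now on we fix a $\CC_{\w_2}$-generic $g$ over $L$, and we write $M_\alpha=L[g\res\alpha]$. In $L[g]$ we have $\cc=\aleph_2$. Each $M_\alpha$ with $\alpha<\w_2$ satisfies $\CH$, and each set of at most $\aleph_1$ points of $\RR^n$ in $L[g]$ is an element of one of these models.

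\begin{definition}
An inner model $M$ of $L[g]$ is \emph{good} if $M=L[g'\res A]$, where $g'$ is $\CC_{\w_2}$-generic over $L$, $L[g']=L[g]$, and $A\in L$ is a subset of $\w_2$ of size at most $\aleph_1$.
\end{definition}

\begin{lemma}\label{good}
Let $\alpha\leq\beta<\w_2$, let $t\in\RR^{M_\beta}$, and let $z=t+g(\beta)$ or $z=t-g(\beta)$. Then $M_\alpha[z]$ is good.
\end{lemma}

\begin{proof}
Obtain $g'$ from $g$ by replacing $g(\beta)$ with $z$. The real $t$ lies in the model generated by the other coordinates, so $g'$ is generic by (C5), and $L[g']=L[g]$. Take $A=\alpha\cup\{\beta\}$.
\end{proof}

\section{Linear relations between Cohen extensions}

Throughout this section $M$ is a transitive model of $\ZFC$ and $K=\RR^M$. We write $\Delta_tf(x)=f(x+t)-f(x)$. The first lemma is a generic form of Fr\'echet's characterization of polynomials.

\begin{lemma}\label{frechet}
Let $z$ be Cohen over $M$, let $f$ be a Borel function coded in $M$, and let $k\geq1$. Suppose that $\Delta_{t_1}\cdots\Delta_{t_k}f(z)=0$ for all sufficiently small rationals $t_1,\dots,t_k$. Then there is a polynomial $P\in K[X]$ of degree less than $k$ with $f(z+t)=P(z+t)$ for all sufficiently small rationals $t$.
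\end{lemma}

\begin{proof}
We use induction on $k$. Let $k=1$, and say $f(z+t)=f(z)$ for rational $|t|<\varepsilon$. Fix a rational interval $J\ni z$ of length less than $\varepsilon$. For rational $e$, we have $f(z)<e$ if and only if some subinterval $I$ of $J$ forces $f(\dot z)<e$ over $M$. One direction is the truth lemma. For the other, choose a rational $t$ with $z+t\in I$. Then $z+t$ is Cohen over $M$ and $|t|<\varepsilon$, so $f(z)=f(z+t)<e$. Thus the cut of $f(z)$ is in $M$, i.e., $f(z)\in K$.

Now assume the hypothesis for $k+1$, and put $A(t_1,\dots,t_k)=\Delta_{t_1}\cdots\Delta_{t_k}f(z)$ for small rationals $t_i$. The case $k=1$, applied to $\Delta_{t_1}\cdots\Delta_{t_k}f$, shows that $A$ takes values in $K$. The identity $\Delta_{t+t'}=\Delta_t+\Delta_{t'}+\Delta_t\Delta_{t'}$ shows that $A$ is additive in each variable near $0$. As the variables are rational, $A(t_1,\dots,t_k)=at_1\cdots t_k$ near $0$, for some $a\in K$. The induction hypothesis applies to $f(X)-aX^k/k!$.
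\end{proof}

For $N=M$ and $r=0$, the next lemma is essentially the key lemma of Larson and Shelah \cite[\S2]{ls}. We need to let $r$ be a real outside of $M$.

\begin{lemma}\label{three}
Let $N\supseteq M$ be a transitive model of $\ZFC$ and let $r\in\RR^N$. Let $(c_1,c_2)$ be $\CC_2$-generic over $N$ and put $c_3=r-c_1-c_2$. Suppose that $u_i\in\RR^{M[c_i]}$ for $i=1,2,3$, and that $u_1+u_2+u_3\in N$. Then there are $a,b_1,b_2,b_3\in K$ with $u_i=ac_i+b_i$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Each $c_i$ is Cohen over $N$, hence over $M$. Write $u_i=f_i(c_i)$ with $f_i$ coded in $M$, and let $s=u_1+u_2+u_3$. Some open box containing $(c_1,c_2)$ forces over $N$ that $f_1(\dot c_1)+f_2(\dot c_2)+f_3(r-\dot c_1-\dot c_2)=s$. Small rational translates of $(c_1,c_2)$ are generic and lie in this box. Therefore
\begin{equation}\label{shift}
f_1(c_1+t_1)+f_2(c_2+t_2)+f_3(c_3+t_3)=s
\end{equation}
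for all sufficiently small rationals with $t_1+t_2+t_3=0$.

Add up \eqref{shift} at $(0,0,0)$ and $(t+t',-t,-t')$, and subtract it at $(t,-t,0)$ and $(t',0,-t')$. This gives $\Delta_t\Delta_{t'}f_1(c_1)=0$, and the same holds for the other two indices by symmetry. By Lemma \ref{frechet}, there are $a_i,b_i\in K$ with $f_i(c_i+t)=a_i(c_i+t)+b_i$ for small rational $t$. Now \eqref{shift} gives $a_1t_1+a_2t_2+a_3t_3=0$ for all small rationals with sum $0$. Hence $a_1=a_2=a_3$.
\end{proof}

The following variant will only be needed in Section \ref{plane}.

\begin{lemma}\label{many}
Let $(x,y)$ be $\CC_2$-generic over $M$. Put $z_a=x+ay$ for $a\in K$, and $z_\infty=y$. Suppose that $a_1,\dots,a_m\in K\cup\{\infty\}$ are distinct, $u_j\in\RR^{M[z_{a_j}]}$, and $u_1+\dots+u_m=0$. Then each $u_j$ is a polynomial in $z_{a_j}$ with coefficients in $K$.
\end{lemma}

\begin{proof}
We may assume that $m\geq2$, and it suffices to treat $u_1$. Write $z_{a_j}=\ell_j(x,y)$, where $\ell_j$ is a linear form over $K$, and $u_j=f_j(z_{a_j})$ with $f_j$ coded in $M$. As above, the equation $\sum_jf_j(\ell_j(x,y))=0$ remains true when $(x,y)$ is translated by a small vector from $K^2$. For $j\geq2$, choose $v_j\in K^2$ with $\ell_j(v_j)=0$ and $\ell_1(v_j)=1$. Take successive differences of the equation along $t_2v_2,\dots,t_mv_m$, with the $t_j$ small rationals. The terms with $j\geq2$ disappear, and we are left with $\Delta_{t_2}\cdots\Delta_{t_m}f_1(z_{a_1})=0$. Now apply Lemma \ref{frechet}.
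\end{proof}

We can now prove the decomposition on which the main theorem rests.

\begin{proposition}\label{decomp}
Let $\alpha<\w_2$, $M=M_\alpha$ and $N=M_{\alpha+\w_1}$. There is in $N$ a family $\langle z_j:j\in J\rangle$ of reals outside of $M$, with $|J|\geq2$, such that each $M[z_j]$ is good and
\[\RR^N/K=\bigoplus_{j\in J}\RR^{M[z_j]}/K.\]
\end{proposition}

\begin{proof}
Work in $N$. For $\xi<\w_1$ put $N_\xi=M_{\alpha+2\xi}$. Each real lies in some $N_\xi$ and $\CH$ holds, so we may list all reals, with repetitions, as $\langle r_\xi:\xi<\w_1\rangle$ in such a way that $r_\xi\in N_\xi$. Set
\[c^\xi_1=g(\alpha+2\xi),\qquad c^\xi_2=g(\alpha+2\xi+1),\qquad c^\xi_3=r_\xi-c^\xi_1-c^\xi_2,\]
and let $K^\xi_i=\RR^{M[c^\xi_i]}$. The pair $(c^\xi_1,c^\xi_2)$ is generic over $N_\xi$. Hence no $c^\xi_i$ is in $M$, and each $M[c^\xi_i]$ is good by Lemma \ref{good}.

Define $Z\subseteq\w_1$ by recursion, putting $\xi$ into $Z$ if and only if $r_\xi$ does not belong to
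\[S_\xi=K+\sum_{\eta\in Z\cap\xi}(K^\eta_1+K^\eta_2+K^\eta_3).\]
Notice that $S_\xi\subseteq N_\xi$. Also, $S_\xi$ is a vector space over $K$, because each $K^\eta_i$ is a field containing $K$. Let $J=Z\times\{1,2,3\}$ and $z_{(\xi,i)}=c^\xi_i$.

Whether or not $\xi\in Z$, we have $r_\xi\in S_{\xi+1}$. So the spaces $K^\xi_i/K$ with $(\xi,i)\in J$ span $\RR^N/K$. In particular $Z\neq\varnothing$.

\begin{claim}
The sum of these spaces is direct.
\end{claim}

\begin{proof}
Otherwise there are $u^\eta_i\in K^\eta_i$ for $(\eta,i)\in J$, almost all zero and not all in $K$, whose sum is in $K$. Let $\xi$ be largest such that some $u^\xi_i$ is not in $K$. Then
\[u^\xi_1+u^\xi_2+u^\xi_3\in S_\xi\subseteq N_\xi.\]
By Lemma \ref{three}, applied to $M\subseteq N_\xi$, we have $u^\xi_i=ac^\xi_i+b_i$ with $a,b_i\in K$. By the choice of $\xi$, $a\neq0$. Adding up gives $ar_\xi\in S_\xi$. As $S_\xi$ is a vector space over $K$, we get $r_\xi\in S_\xi$, contradicting $\xi\in Z$.
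\end{proof}

This finishes the proof of the proposition.
\end{proof}

\section{Generic bases and generic linear maps}

We shall force over $L[g]$ with three partial orders. The first one gives the main theorem, and the other two are used in Section \ref{plane}.

\begin{definition}
In $L[g]$, define the following sets, each ordered by reverse inclusion.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\PP_H$ consists of the linearly independent sets of reals of size at most $\aleph_1$.
\item $\PP_I$ consists of the linear injections $p:U\to\RR^2$, where $U$ is a subspace of $\RR$ of size at most $\aleph_1$.
\item $\PP_F$ consists of the linear maps $p:U\to\QQ$, where $U$ is a subspace of $\RR$ of size at most $\aleph_1$, $1\in U$ and $p(1)=1$.
\end{enumerate}
Let $M$ be good. A condition $q\in M$ is \emph{$M$-complete} if it is, respectively, a basis of $\RR^M$, an isomorphism from $\RR^M$ onto $(\RR^M)^2$, or a map with domain $\RR^M$.
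\end{definition}

In the rest of this section, $\PP$ is any one of these forcings. If $h$ is $\PP$-generic over $L[g]$, we put
\[G_h=\bigcup h,\qquad W_h=L(\RR,G_h)^{L[g,h]}.\]

\begin{lemma}\label{extend}
Let $p\in\PP$. For all sufficiently large $\alpha<\w_2$, there is an $M_\alpha$-complete $q\leq p$.
\end{lemma}

\begin{proof}
Say $p\in M_\beta$, let $\alpha>\beta$, and work in $M_\alpha$, a model of $\ZFC+\CH$. Only $\PP_I$ needs a comment. The quotient $\RR^{M_\alpha}/\RR^{M_\beta}$ is a nonzero vector space over the uncountable field $\RR^{M_\beta}$. Hence the domain and the range of $p$ both have codimension $\aleph_1$, and $p$ extends to an isomorphism.
\end{proof}

\begin{lemma}\label{dc}
$W_h$ is a model of $\ZF+\DC$ with the same reals as $L[g]$. In $W_h$, the set $G_h$ is, respectively, a Hamel basis, an isomorphism from $\RR$ onto $\RR^2$, or a nonzero linear map from $\RR$ to $\QQ$.
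\end{lemma}

\begin{proof}
$\PP$ is $\w$-closed, so it adds no reals. The assertion about $G_h$ follows from Lemma \ref{extend} by density.

The argument for $\DC$ is the usual one. There is a surjection $\Theta:\OR\times\RR\to W_h$ definable in $W_h$ from $G_h$. Let $R\in W_h$ be a relation on a nonempty set $X$ in which every element has a successor, and let $x_0\in X$. Given $x_n$, let $\gamma_n$ be least such that $\Theta(\gamma_n,y)$ is an $R$-successor of $x_n$ for some real $y$. Using choice in $L[g,h]$, pick such a real $y_n$ and put $x_{n+1}=\Theta(\gamma_n,y_n)$. The sequence $\langle y_n:n<\w\rangle$ is coded by a real, and from it $W_h$ can reconstruct $\langle x_n:n<\w\rangle$.
\end{proof}

The next two lemmas are instances of a known method. The amalgamation of bases of inner models across mutually generic extensions is taken from the proof of \cite[Lemma 5.1]{bcswy}. Complete conditions play the role of the balanced conditions of \cite{gst}; compare also \cite[\S3]{ls}.

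\begin{lemma}\label{amalg}
Let $M$ be good and let $q$ be $M$-complete. Let $k_0,k_1\in L[g]$ be mutually generic over $M$, and let $r_i\in M[k_i]$ be conditions below $q$, for $i=0,1$. Then $r_0$ and $r_1$ are compatible.
\end{lemma}

\begin{proof}
In the case of $\PP_H$, the spans of $r_0$ and $r_1$ meet in $\RR^M$, by (C3). This is the span of $q$. So a linear combination of $r_0\smallsetminus q$ which lies in the span of $r_1$ is trivial, and $r_0\cup r_1$ is linearly independent.

In the other two cases, the domains of $r_0$ and $r_1$ meet in $\RR^M$, where both maps agree with $q$. So $u+v\mapsto r_0(u)+r_1(v)$ is a well-defined linear map on the sum of the domains. In the case of $\PP_I$ it is injective. For if $r_0(u)=-r_1(v)$, then this vector lies in $(\RR^M)^2$, the range of $q$. Hence $u,v\in\RR^M$ and $q(u+v)=0$.
\end{proof}

\begin{lemma}\label{local}
Let $M$ be good, and let $h$ be a $\PP$-generic filter over $L[g]$ containing an $M$-complete condition. Then every real which is definable in $W_h$ from $G_h$, ordinals and reals of $M$ belongs to $M$.
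\end{lemma}

\begin{proof}
Let $q\in h$ be $M$-complete, and let $\vec a$ be a finite tuple of ordinals and reals of $M$.

\begin{claim}\label{decides}
For every formula $\varphi$, the condition $q$ decides the statement $L(\RR,\dot G)\models\varphi(\vec a,\dot G)$.
\end{claim}

\begin{proof}
Suppose that $r_0\leq q$ forces the statement and $r_1\leq q$ forces its negation. As $M$ is good, $L[g]=M[k]$, where $k$ is $\CC_X$-generic over $M$ and $|X|=\aleph_2$. We can find in $M$ a set $Y\subseteq X$ of size $\aleph_1$, $\CC_Y$-names $\dot r_0,\dot r_1$, and a condition $s\in\CC_Y$ such that $s$ forces in $\CC_X$ that $\dot r_0$ and $\dot r_1$ are conditions below $q$ which force the statement and its negation, respectively.

Let $\sigma\in M$ be a permutation of $X$ with $\sigma[Y]\cap Y=\varnothing$. The forcing $\PP$ and the name $\dot G$ are definable without parameters, and $q,\vec a\in M$. So $\sigma s$ forces that $\sigma\dot r_1$ is a condition below $q$ which forces the negation. But $s\cup\sigma s$ is a condition, and it forces that $\dot r_0$ and $\sigma\dot r_1$ lie in mutually generic extensions of $M$. By the proof of Lemma \ref{amalg}, it forces that they are compatible. This is a contradiction.
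\end{proof}

Now let $y$ be the unique real with $W_h\models\psi(y,\vec a,G_h)$. By Claim \ref{decides}, for rational $e$ we have $y<e$ if and only if
\[q\Vdash L(\RR,\dot G)\models\exists v\,(\psi(v,\vec a,\dot G)\wedge v<e).\]
Thus the cut of $y$ is definable in $L[g]$ from $q$ and $\vec a$. By (C2), $y\in M$.
\end{proof}

Every element of $W_h$ is definable there from $G_h$ and finitely many ordinals and reals. If a Hamel basis $H$ is definable from $G_h$, ordinals and reals of $M$, then, under the hypotheses of Lemma \ref{local},
\begin{equation}\label{support}
\supp_H(u)\subseteq M\quad\text{for all }u\in\RR^M.
\end{equation}
Indeed, each member of $\supp_H(u)$ is definable from $H$, $u$ and its position.

\section{The main theorem}

\begin{lemma}\label{noinj}
Let $h$ be $\PP_H$-generic over $L[g]$. In $W_h$, there is no injection of $\RR$ into $H\times\theta$, for any Hamel basis $H$ and any ordinal $\theta$.
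\end{lemma}

\begin{proof}
Suppose otherwise. Then there are two formulas, a finite tuple $\vec a$ of ordinals and reals, and a condition $p$ which forces that in $L(\RR,\dot G)$ these formulas define from $\vec a$ and $\dot G$ a Hamel basis $H$ and an injection $e:\RR\to H\times\OR$. By Lemma \ref{extend}, pick $\alpha<\w_2$ with $\vec a\in M=M_\alpha$, together with an $M$-complete $q\leq p$. Let $K=\RR^M$, and let $N$ and $\langle z_j:j\in J\rangle$ be as in Proposition \ref{decomp}.

Working in $N$, choose for each $j\in J$ a basis $q_j\in M[z_j]$ of $\RR^{M[z_j]}$ which contains $q$. The image of $q_j\smallsetminus q$ is a basis of $\RR^{M[z_j]}/K$. So, by Proposition \ref{decomp},
\[q^*=\bigcup_{j\in J}q_j\]
is a basis of $\RR^N$. Thus $q^*$ is $N$-complete, and it lies below $p$ and below each of the $M[z_j]$-complete conditions $q_j$.

Let $h^*$ be $\PP_H$-generic over $L[g]$ with $q^*\in h^*$, and let $H$ and $e$ be the objects defined by our formulas in $W_{h^*}$. Lemma \ref{local} applies to $h^*$ with the model $N$, and also with each of the models $M[z_j]$.

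\begin{claim}\label{small}
Every element of $H\cap N$ belongs to $M[z_j]$ for some $j\in J$.
\end{claim}

\begin{proof}
Let $y\in H\cap N$. Write $y=u_1+\dots+u_m$, where $u_l\in\RR^{M[z_{j_l}]}$. Since $\supp_H(y)=\{y\}$, there is some $l$ with $y\in\supp_H(u_l)$. By \eqref{support}, $y\in M[z_{j_l}]$.
\end{proof}

Fix distinct $j_0,j_1\in J$ and put $x=z_{j_0}+z_{j_1}$. In the direct sum of Proposition \ref{decomp}, the coset of $x$ has two nonzero components. Hence
\begin{equation}\label{big}
x\notin M[z_j]\quad\text{for all }j\in J.
\end{equation}
Let $e(x)=(y,\gamma)$. The real $y$ is definable from $x$, $\vec a$ and $G_{h^*}$, so $y\in N$ by Lemma \ref{local}. By Claim \ref{small}, $y\in M[z_j]$ for some $j$. But $e$ is injective, so $x$ is definable from $y$, $\gamma$, $\vec a$ and $G_{h^*}$. A second application of Lemma \ref{local} gives $x\in M[z_j]$, contradicting \eqref{big}.
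\end{proof}

\begin{theorem}\label{main}
Let $g$ be $\CC_{\w_2}$-generic over $L$, let $h$ be $\PP_H$-generic over $L[g]$, and let $B=\bigcup h$. Then
\[W=L(\RR,B)^{L[g,h]}\]
is a model of $\ZF+\DC$ in which $B$ is a Hamel basis and every Hamel basis has cardinality less than $\cc$. In fact, in $W$,
\[\dim\RR<(\dim\RR)^2\leq\cc.\]
\end{theorem}

\begin{proof}
By Lemma \ref{dc}, $W\models\ZF+\DC$ and $B$ is a Hamel basis in $W$. Every Hamel basis is a set of reals, and by Lemma \ref{noinj} none of them admits an injection from $\RR$. The displayed inequalities follow from Theorem \ref{dimension}.
\end{proof}

\begin{corollary}
The following hold in $W$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item The spaces $\RR$ and $\QQ^{(\RR)}$ both have bases and both have cardinality $\cc$. Each of them embeds linearly into the other, but they are not isomorphic.
\item No linearly independent set of $\cc$ reals extends to a Hamel basis, and no Hamel basis contains a perfect set.
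\item $B$ is a Bernstein set of cardinality less than $\cc$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Finite sets of reals can be listed in increasing order, so $|\QQ^{(\RR)}|=\cc$. We have $\RR\cong\QQ^{(B)}\subseteq\QQ^{(\RR)}$, and the family of \cite{vn} gives an embedding in the other direction. An isomorphism would give a Hamel basis of size $\cc$. Item (2) is immediate.

(3) In $L[g]$, a perfect set has size $\aleph_2$ and the span of a condition has size at most $\aleph_1$. By density, $B$ meets every perfect set. By (2), so does its complement.
\end{proof}

\section{The groups $\RR$ and $\RR^2$}\label{plane}

By Theorem \ref{dimension}, (III) implies (II). Also (II) implies (I), because a continuous additive function is $\RR$-linear, so one of the coordinates of an isomorphism $\RR\to\RR^2$ must be discontinuous. We now show that neither implication can be reversed.

The first result strengthens the theorem of \cite{ls} that (I) does not imply (III). The last paragraph of the proof is their argument. The additional point is that the three local maps can be chosen so that they amalgamate together with their inverses.

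\begin{theorem}\label{iso}
Let $h$ be $\PP_I$-generic over $L[g]$. Then $W_h$ is a model of $\ZF+\DC$ in which $\RR\cong\RR^2$ and there is no Hamel basis.
\end{theorem}

\begin{proof}
In view of Lemma \ref{dc}, we only have to rule out a Hamel basis. Suppose that $p$ forces that some formula defines a Hamel basis $H$ in $L(\RR,\dot G)$ from $\vec a$ and $\dot G$. Pick $M=M_\alpha$ containing $\vec a$ and an $M$-complete $q\leq p$, and let $K=\RR^M$. Put $c_1=g(\alpha)$, $c_2=g(\alpha+1)$, $c_3=-c_1-c_2$, and $K_i=\RR^{M[c_i]}$. The models $M[c_i]$ are good, and any two of the $c_i$ are mutually generic over $M$.

The rule
\[q_i(ac_i+b)=c_i\,q(a)+q(b)\qquad(a,b\in K)\]
defines an isomorphism from $Kc_i+K$ onto $(Kc_i+K)^2$ which extends $q$. The quotient $K_i/(Kc_i+K)$ is a nonzero vector space over $K$, as $c_i$ is transcendental over $K$. So in $M[c_i]$ both this quotient and its square have dimension $\aleph_1$ over $\QQ$. Hence we may extend $q_i$ to an $M[c_i]$-complete condition, again denoted by $q_i$.

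\begin{claim}
For $u_i\in K_i$, we have $\sum_iu_i=0$ if and only if $\sum_iq_i(u_i)=0$.
\end{claim}

\begin{proof}
Suppose that $\sum_iu_i=0$. By Lemma \ref{three} with $N=M$ and $r=0$, we have $u_i=ac_i+b_i$ with $a,b_i\in K$, and $\sum_ib_i=0$. So $\sum_iq_i(u_i)=(\sum_ic_i)\,q(a)+q(\sum_ib_i)=0$.

Conversely, suppose that $\sum_iq_i(u_i)=0$. The same lemma, applied to both coordinates, gives $q_i(u_i)=c_iv+w_i$ with $v,w_i\in K^2$ and $\sum_iw_i=0$. As $q_i$ is injective, $u_i=q^{-1}(v)\,c_i+q^{-1}(w_i)$. These three reals add up to $0$.
\end{proof}

By the claim, $q_1$, $q_2$ and $q_3$ have a common extension in $\PP_I$ with domain $K_1+K_2+K_3$. Pass to a generic filter containing it. By \eqref{support}, $\supp_H(c_i)\subseteq K_i$ for each $i$. Since $c_1=-c_2-c_3$, we get
\[\supp_H(c_1)\subseteq K_1\cap(K_2\cup K_3)=K.\]
Thus $c_1\in K$, which is false.
\end{proof}

\begin{theorem}\label{noiso}
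Let $h$ be $\PP_F$-generic over $L[g]$. Then $W_h$ is a model of $\ZF+\DC$ in which there is a discontinuous additive function and $\RR\not\cong\RR^2$.
\end{theorem}

\begin{proof}
The function $G_h$ is additive, nonconstant and rational-valued, hence discontinuous. Suppose that $p$ forces that some formula defines an isomorphism $\Phi:\RR\to\RR^2$ in $L(\RR,\dot G)$ from $\vec a$ and $\dot G$. Pick $M=M_\alpha$ containing $\vec a$ and an $M$-complete $q\leq p$, and let $K=\RR^M$. Put $y=g(\alpha)$ and $x=g(\alpha+1)$. For $a\in K\cup\{\infty\}$, let $z_a$ be as in Lemma \ref{many} and let $K_a=\RR^{M[z_a]}$. Each $M[z_a]$ is good by Lemma \ref{good}.

Choose a $K$-linear map $\pi_a:K_a\to K$ in $M[z_a]$ with $\pi_a(1)=1$ and $\pi_a(z_a^n)=0$ for all $n\geq1$. Then $q_a=q\circ\pi_a$ is $M[z_a]$-complete and extends $q$.

\begin{claim}
The conditions $q_a$ have a common extension.
\end{claim}

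\begin{proof}
Suppose that $u_1+\dots+u_m=0$, where $u_j\in K_{a_j}$ and the $a_j$ are distinct. By Lemma \ref{many}, $u_j=P_j(z_{a_j})$ with $P_j\in K[X]$. Since $x$ and $y$ are algebraically independent over $K$, the equation $\sum_jP_j(z_{a_j})=0$ is a polynomial identity in $x$ and $y$. Its constant term is $\sum_jP_j(0)=\sum_j\pi_{a_j}(u_j)$. Hence $\sum_jq_{a_j}(u_j)=0$. So the $q_a$ extend to a linear map on $\sum_aK_a$, a space of size $\aleph_1$.
\end{proof}

Pass to a generic filter containing this common extension. By Lemma \ref{local}, applied to $\Phi$ and to $\Phi^{-1}$, the map $\Phi$ takes $K$ onto $K^2$ and each $K_a$ onto $K_a^2$. Write $\equiv$ for congruence modulo $K^2$.

Let $a,b\in K$ with $a\neq0$. We have $\Phi(bx)+\Phi(aby)+\Phi(-bz_a)=0$. Apply Lemma \ref{three} to both coordinates, with $N=M$ and $(c_1,c_2,c_3)=(x,ay,-z_a)$. We obtain a vector $\psi(b)\in K^2$ with
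\[\Phi(bx)\equiv x\,\psi(b)\qquad\text{and}\qquad\Phi(aby)\equiv ay\,\psi(b).\]
The first congruence determines $\psi(b)$, so this vector does not depend on $a$. For $b\neq0$, the second congruence, used for the pairs $(1,b)$ and $(b,1)$, gives $y\,\psi(b)\equiv\Phi(by)\equiv by\,\psi(1)$. Therefore
\begin{equation}\label{line}
\psi(b)=b\,\psi(1)\quad\text{for all }b\in K.
\end{equation}

On the other hand, let $v\in K^2$. We have $\Phi^{-1}(xv)+\Phi^{-1}(yv)+\Phi^{-1}(-z_1v)=0$. So Lemma \ref{three} gives $b,b'\in K$ with $\Phi^{-1}(xv)=bx+b'$. Then $xv\equiv\Phi(bx)\equiv x\,\psi(b)$, whence $v=\psi(b)$. Thus $\psi$ maps $K$ onto $K^2$, contradicting \eqref{line}.
\end{proof}

\section{Further remarks: categoricity and powers of the dimension}

It remains to answer Forster's general question. After the first paragraph of the proof, we follow arguments of Morillon \cite[Proposition 4]{morillon}, in the form given in \cite[\S2]{guo}, and of Bleicher \cite{bleicher}.

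\begin{theorem}[$\ZF$]\label{cat}
$\AC$ holds if and only if any two uncountable rational vector spaces of the same cardinality are isomorphic.
\end{theorem}

\begin{proof}
One direction is classical. Assume (V), and let $U$ be a vector space. Choose a limit ordinal $\delta$ such that $X=V_\delta$ includes $U$ and $\QQ$. As $X\times X\subseteq X$, both $\QQ^X$ and $U\oplus\QQ^X$ have the cardinality of the power set of $X$. So they are isomorphic. Thus every vector space is isomorphic to a direct summand of some power $\QQ^X$. In particular, linear functionals separate the points of every vector space.

Let $U$ be a subspace of a vector space $E$. Every functional $f$ on $U$ extends to $E$. Indeed, if $f(u)=1$, take a functional on $E/\ker f$ which has the value $1$ at the coset of $u$, and pull it back to $E$. Next, every linear map $(f_x)_{x\in X}:U\to\QQ^X$ extends to $E$. To see this, extend the single functional $(u_x)_{x\in X}\mapsto\sum_xf_x(u_x)$ from $\bigoplus_XU$ to $\bigoplus_XE$, and restrict it to the summands. Since $U$ is a direct summand of some $\QQ^X$, it follows that there is a linear retraction of $E$ onto $U$. Hence every linear surjection has a linear right inverse.

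Now let $\langle A_i:i\in I\rangle$ be a family of pairwise disjoint nonempty sets with union $A$. Let $\sigma$ be a linear right inverse of the natural map $\QQ^{(A)}\to\QQ^{(I)}$. The support of $\sigma(i)$ meets $A_i$ in a finite nonempty set. This proves the axiom of multiple choice, which implies $\AC$ in $\ZF$ (see \cite[Theorem 9.1]{jechac}).
\end{proof}

Theorems \ref{dimension}, \ref{main}, \ref{iso}, \ref{noiso} and \ref{cat} together give the following.

\begin{corollary}
$\ZF$ proves
\[\AC\iff\mathrm{(V)}\implies\mathrm{(IV)}\implies\mathrm{(III)}\implies\mathrm{(II)}\implies\mathrm{(I)}.\]
If $\ZF$ is consistent, then $\ZF+\DC$ proves the converse of none of the last three implications.
\end{corollary}

The remaining implication is strict as well. It is observed in \cite[\S4]{bcswy} that a Hamel basis containing a perfect set can be added without adding a well-ordering of $\RR$. So our main theorem depends on the choice of the model, and not merely on the absence of a well-ordering.

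We close with three questions that we have not been able to answer. Suppose that there is a Hamel basis $B$. Does $\ZF+\DC$ prove that $|B|^n=\cc$ for some $n<\w$? Does it prove that $B$ can be mapped onto $\RR$? Finally, can $\RR$ have a transcendence basis while having none of cardinality $\cc$? The proof of Proposition \ref{decomp} does not carry over to algebraic independence as it stands, because splitting $r$ as $c_1+c_2+c_3$ also splits $e^r$ as $e^{c_1}e^{c_2}e^{c_3}$.

\end{document}
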